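# The stable Galois correspondence from framed transfers and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller and Ormsby proved that genuine $C_2$-spectra embed fully faithfully in motivic spectra over a real closed field, first after completion and later integrally. We give a short proof of all these statements. It replaces the comparison of Adams spectral sequences by a stalk computation for framed correspondences and a formal injectivity argument. Levine's theorem for algebraically closed fields follows as a corollary.

## 1. Introduction

Let $k$ be a real closed field and $L=k[i]$. The Galois correspondence $C_2/H\mapsto\operatorname{Spec}L^H$ extends to a symmetric monoidal, colimit-preserving functor
$$c=c^*_{L/k}\colon \mathrm{Sp}^{C_2}\longrightarrow \mathrm{SH}(k)$$
from genuine $C_2$-spectra to motivic spectra [HO16, §4.3]. In both categories $\eta$ denotes the Hopf map.

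**Theorem A.** *For every real closed field $k$, the functor $c$ is fully faithful. So are the induced functors $Y\mapsto (cY)^\wedge$ on $(p,\eta)$-complete objects, on $p$-complete objects ($p$ any prime), and on $\eta$-complete objects.*

### Previous results

Levine [Le] proved that $\mathrm{Sp}\to\mathrm{SH}(L)$ is fully faithful for $L$ algebraically closed of characteristic zero. He used the convergence of the slice tower and of its Betti realization.

Heller and Ormsby [HO16, Theorem 1.1] proved the $(p,\eta)$-complete case of Theorem A. They also proved the $\eta$-complete case, assuming a motivic Serre finiteness conjecture that was later settled in [ALP]. Their proof uses:

- Voevodsky's computation of the motivic Steenrod algebra;
- convergence of the motivic Adams spectral sequence [HKO] and of the equivariant one;
- the identification of the realization of motivic cohomology with Bredon cohomology;
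- an equivariant Suslin–Voevodsky theorem, itself proved by rigidity.

They removed the completions in [HO18]. That proof also uses the Bloch–Kato conjecture, the cobar complex comparison of Dugger and Isaksen [DI], Bachmann's theorem on $\mathrm{SH}[\rho^{-1}]$ [Ba], and Levine's theorem. Finer comparisons of the completed categories and stable stems over $\mathbb R$ appear in [BS] and [BGI]. These also start from computations in mod $p$ motivic cohomology.

### What is new

Theorem A is due to Heller and Ormsby. The contribution here is a proof that invokes none of the results just listed. It has no spectral sequence and no convergence question, and it treats all primes at once.

Apart from standard foundations, it quotes three theorems, stated in §2: the description of suspension spectra by framed correspondences, Gabber-type rigidity, and the description of the rational plus part of the sphere. The first is substantial. It takes the place of Voevodsky's theory of presheaves with transfers in the earlier proofs. Rigidity and the third theorem are already used in [HO16]. All three hold over every field of characteristic zero, and none compares algebraic geometry with topology. Indeed, Garkusha and Panin [GP] appeal to Levine's theorem to relate framed correspondences to the classical sphere spectrum.

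The comparison with topology is carried out in §3, where we prove the following. The terms are defined in §2.

**Theorem B.** *For every effective torsion $E\in\mathrm{SH}(\mathbb R)$, equivariant Betti realization induces an equivalence $c_*E\simeq\operatorname{Re}E$, where $c_*$ is right adjoint to $c$.*

Heller and Ormsby prove this for effective torsion motives. They remark that the case of spectra would follow from convergence of the slice tower [HO16, §4.6].

In §4 we pass from $\mathbb R$ to all real closed fields. This also repairs a step in the earlier proofs. The reduction in [HO16, Proposition 2.20], reused in [HO18], embeds real closed fields of finite transcendence degree in $\mathbb R$, which is impossible for non-archimedean fields.

### The idea

Let $\omega E$ be the presheaf of spectra underlying a motivic spectrum $E$. If $E$ is torsion, rigidity says that $\omega E$ is locally constant, so its Betti realization is its value at a point. The realization of $E$ itself is a colimit of shifts of the realizations of the presheaves $\omega(\Sigma^m_{\mathbb P^1}E)$. For effective $E$, framed correspondences show that the transition maps are *injective* on homotopy groups. This suffices, because surjectivity is formal.

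The strategy of combining transfers with rigidity is that of Suslin and Voevodsky [SV]. Evaluating on rings of continuous or smooth functions goes back to Suslin [Su] and Friedlander–Walker [FW]. Lemma 2 is a variant of Voevodsky's argument that transfers are compatible with sheafification [Vo, §3.1], whose framed form is in [EHKSY].

## 2. Notation and quoted results

We work with stable $\infty$-categories and write $\operatorname{map}$ for mapping spectra. All fields have characteristic zero. The motivic sphere is $\mathbf 1$, and the classical or equivariant sphere is $\mathbb S$. Put $\Gamma(E)=\operatorname{map}(\mathbf 1,E)$ and $T=\Sigma^\infty(\mathbb P^1,\infty)$. A motivic spectrum is *effective* if it lies in the localizing subcategory generated by the $\Sigma^\infty X_+$ with $X$ smooth.

**Torsion.** Let $h=1+\langle-1\rangle\in\pi_0\Gamma(\mathbf 1)$. For a unit $u$ of the base field, let $[u]\colon\mathbf 1\to\mathbb G_m$ be its symbol. We use the Milnor–Witt relations ([Mo04, §6], [Mo12, §3.1])
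$$h^2=2h,\qquad h\eta=0,\qquad [u^{2n}]=nh\,[u].$$
Call $E$ *torsion* if $nh\cdot\mathrm{id}_E=0$ for some $n\ge1$. The cofibers $E/n$ and $E/nh$ are always torsion, since $a^2$ kills $E/a$. Over $\mathbb C$ we have $h=2$.

**Presheaves.** Let $\mathcal P(K)$ be the category of presheaves of spectra on $\mathrm{Sm}_K$, with the objectwise smash product. As a presentable stable $\infty$-category it is freely generated by $\mathrm{Sm}_K$, via the presheaves $X_+\colon U\mapsto\Sigma^\infty_+X(U)$. There is an adjunction
$$\sigma\colon\mathcal P(K)\rightleftarrows\mathrm{SH}(K)\colon\omega,\qquad \sigma(X_+)=\Sigma^\infty X_+,\quad (\omega E)(X)=\operatorname{map}(\Sigma^\infty X_+,E).$$
Both functors preserve colimits, and $\sigma$ is symmetric monoidal.

The counit gives natural *assembly maps*
$$\alpha_{B,N}\colon B\wedge\omega N\longrightarrow\omega(\sigma B\wedge N).$$
These are equivalences when $B$ is a constant presheaf, since both sides preserve colimits in $B$. Every motivic spectrum is the colimit of its levels:
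$$N\simeq\operatorname*{colim}_m\ T^{-m}\wedge\sigma\omega(T^m\wedge N).\tag{1}$$
The transition maps are induced by the bonding maps $\alpha_{\mathbb P^1,\,T^m\wedge N}$, with $\mathbb P^1$ pointed at $\infty$. The map from the term $m=0$ is the counit.

For $A\in\mathcal P(K)$ and an arbitrary $K$-scheme $Z$, put
$$A(Z)=\operatorname*{colim}_{Z\to X,\ X\in\mathrm{Sm}_K}A(X).$$
The functor $A\mapsto A(Z)$ is the colimit-preserving extension of $X\mapsto\Sigma^\infty_+X(Z)$, so it is symmetric monoidal. For the henselization $Z=X^h_x$ it is the usual stalk. We write $E(Z)$ for $(\omega E)(Z)$. For a field extension $K'/K$, continuity gives $E(K')\simeq\Gamma(E_{K'})$ [Ho, Lemma A.7].

**Realizations.** For $K=\mathbb R$ or $\mathbb C$, let $\operatorname{Re}_K\colon\mathrm{SH}(K)\to\mathrm{Sp}$ extend $X\mapsto\Sigma^\infty_+X(K)$. Let $\operatorname{Re}\colon\mathrm{SH}(\mathbb R)\to\mathrm{Sp}^{C_2}$ extend $X\mapsto\Sigma^\infty_+X(\mathbb C)$ with complex conjugation. These functors are symmetric monoidal and preserve colimits.

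The following facts are clear on schemes and finite $C_2$-sets, and so hold by the universal property of inverting spheres [Ro]:

- $\operatorname{Re}\circ\, c\simeq\mathrm{id}$, and $c$ commutes with extension of real closed fields.
- $\operatorname{Re}E$ has underlying spectrum $\operatorname{Re}_{\mathbb C}(E_{\mathbb C})$ and geometric fixed points $\operatorname{Re}_{\mathbb R}E$.

Since $x\mapsto-x$ has degree $-1$ on $\mathbb P^1(\mathbb R)$, we have $\operatorname{Re}_{\mathbb R}(h)=0$.

**The three quoted theorems.** For $K$-schemes $S$ and $X$, let $\operatorname{Fr}(S,X)$ be the space of triples consisting of:

- a finite syntomic morphism $Z\to S$;
- a *framing*, that is, a trivialization of its cotangent complex in the K-theory space of $Z$;
- a $K$-morphism $Z\to X$.

This is an $E_\infty$-monoid under disjoint union. We regard its group completion as a connective spectrum.

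> **(F)** For $X\in\mathrm{Sm}_K$ there is a motivic equivalence $\operatorname{Fr}(-,X)^{\mathrm{gp}}\to\omega\sigma(X_+)$ in $\mathcal P(K)$, natural in $X$.

This is the theorem of Garkusha and Panin [GP], in the form given in [EHKSY, Theorem 1.2.3 and §3.5]. There, effective spectra are identified with $\mathbb A^1$-invariant Nisnevich sheaves of spectra with framed transfers. The object $\sigma(X_+)$ corresponds to the motivic localization of $\operatorname{Fr}(-,X)^{\mathrm{gp}}$, and forgetting transfers commutes with motivic localization [EHKSY, §3.2].

> **(R)** If $E\in\mathrm{SH}(K)$ is torsion, $X\in\mathrm{Sm}_K$ and $x\in X(K)$, then restriction to $x$ is an equivalence $E(X^h_x)\to\Gamma(E)$.

This is due to Ananyevskiy and Druzhinin [AD, Theorem 1.2].

> **(Q)** The spectrum $\mathbf 1^+_{\mathbb Q}=\mathbf 1[(nh)^{-1}:n\ge1]$ represents rational motivic cohomology. In particular, $\pi_*\Gamma(\mathbf 1^+_{\mathbb Q})$ is $\mathbb Q$ in degree $0$, spanned by the unit.

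This is due to Morel; see [CD, Theorems 16.1.4 and 16.2.13]. It is not needed for the $(p,\eta)$-complete or $p$-complete statements.

## 3. The comparison with topology

In this section $K$ is $\mathbb R$ or $\mathbb C$, and
$$r=\operatorname{Re}_K\circ\,\sigma\colon\mathcal P(K)\to\mathrm{Sp}.$$
The functor $r$ is symmetric monoidal, preserves colimits and inverts motivic equivalences. It sends the constant presheaf on a spectrum $Y$ to $Y$.

Call $A\in\mathcal P(K)$ *locally zero* if $A(X^h_x)=0$ for all $X\in\mathrm{Sm}_K$ and all $x\in X(K)$. Then $A\wedge A'$ is locally zero for every $A'$. Call a presheaf *rigid* if it receives a map from a constant presheaf with locally zero cofiber. By (R), if $E$ is torsion then $\omega E$ is rigid, via the map from the constant presheaf on $\Gamma(E)$.

**Lemma 1.** *Let $A$ be locally zero. Then:*

*(a) $A(Z)=0$ for every henselian local $K$-scheme $Z$ with residue field $K$;*

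*(b) $rA=0$.*

*Proof.* (a) A map $Z\to X$ with $X$ smooth sends the closed point to some $x\in X(K)$. It factors as $Z\to X^h_x\to X$, functorially in $Z\to X$. Hence the identity of $A(Z)=\operatorname{colim}A(X)$ factors through $\operatorname{colim}A(X^h_x)=0$.

(b) Let $A^{\mathrm{top}}$ be the left Kan extension of $A$ along $X\mapsto X(K)$. It is a presheaf of spectra on smooth manifolds. For a point $m$ of a manifold, let $\mathcal O_m$ be the ring of germs at $m$ of smooth $K$-valued functions. This ring is local with residue field $K$, and it is henselian by the implicit function theorem.

The stalk of $A^{\mathrm{top}}$ at $m$ is $A(\operatorname{Spec}\mathcal O_m)$. Indeed, both expressions preserve colimits in $A$, and $X(\mathcal O_m)$ is the set of germs of smooth maps to $X(K)$. So all stalks vanish by (a). Sheaves on a manifold are hypercomplete [HTT, 7.2.3.6 and 7.2.1.12], so the sheafification of $A^{\mathrm{top}}$ is zero.

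For a spectrum $Y$, the presheaf $\underline Y\colon M\mapsto\operatorname{map}(\Sigma^\infty_+M,Y)$ is a sheaf [HA, A.3.1]. We have $\operatorname{map}(rA,Y)\simeq\operatorname{map}(A^{\mathrm{top}},\underline Y)$, as one again checks on the generators $X_+$. The right side is zero for every $Y$, so $rA=0$. ∎

Let
$$\varepsilon_E\colon r\omega E\longrightarrow\operatorname{Re}_KE$$
be the realization of the counit $\sigma\omega E\to E$. Lemma 1(b) and (R) give:

> **(2)** If $E$ is torsion, then $\Gamma(E)\simeq r\omega E$. Under this equivalence, $\varepsilon_E$ is the map $\operatorname{map}(\mathbf 1,E)\to\operatorname{map}(\mathbb S,\operatorname{Re}_KE)$ induced by $\operatorname{Re}_K$.

To treat both fields together, define $W\in\mathcal P(K)$ as follows. For $K=\mathbb C$, let $W$ be the unit. For $K=\mathbb R$, let
$$W=\operatorname{cofib}\big(\,|(\operatorname{Spec}\mathbb C)^{\times(\bullet+1)}_+|\longrightarrow(\operatorname{Spec}\mathbb R)_+\big),$$
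so that $\sigma W=c(\widetilde EC_2)$. We also write $W$ for $\sigma W$.

If $K=\mathbb R$ and $Z$ is henselian local with residue field $\mathbb C$, then $W(Z)=0$. This is because $Z$ maps to $\operatorname{Spec}\mathbb C$, and the Čech nerve of a nonempty set is contractible.

**Lemma 2.** *If $A$ is locally zero and $E$ is effective, then $r\omega(\sigma A\wedge W\wedge E)=0$.*

*Proof.* The expression preserves colimits in $E$, so we may assume $E=\sigma(X_+)$. Replacing $A$ by $A\wedge X_+$, we must show that $r\omega\sigma(A\wedge W)=0$.

Let $F\colon\mathcal P(K)\to\mathcal P(K)$ be the colimit-preserving functor with $F(X_+)=\operatorname{Fr}(-,X)^{\mathrm{gp}}$. By (F) we have $rF\simeq r\omega\sigma$. So by Lemma 1(b) it suffices to show that $F(A\wedge W)$ is locally zero.

Let $S$ be the henselization of a smooth scheme at a $K$-point. Then $F(X_+)(S)=\operatorname{Fr}(S,X)^{\mathrm{gp}}$, by finite presentation and because K-theory commutes with filtered colimits of rings. Let $\mathcal Z$ be the space of framed finite syntomic $S$-schemes that are local. Every finite $S$-scheme is uniquely a finite disjoint union of local ones. Hence $\operatorname{Fr}(S,X)$ is the free $E_\infty$-monoid on the space $\operatorname{colim}_{Z\in\mathcal Z}X(Z)$.

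The group completion of the free $E_\infty$-monoid on a space is its suspension spectrum $\Sigma^\infty_+$ (Barratt–Priddy–Quillen). We obtain a natural equivalence
$$F(B)(S)\simeq\operatorname*{colim}_{Z\in\mathcal Z}B(Z),$$
first for $B=X_+$, and then for all $B$ because both sides preserve colimits.

Take $B=A\wedge W$. Each $Z\in\mathcal Z$ is henselian local, with residue field finite over $K$. If the residue field is $K$, then $A(Z)=0$ by Lemma 1(a). Otherwise $W(Z)=0$. In both cases $B(Z)=0$. ∎

**Proposition 3.** *Let $E\in\mathrm{SH}(K)$ be effective. If $K=\mathbb C$, assume also that $E$ is torsion. Then $\varepsilon_{W\wedge E}$ is an equivalence.*

*Proof.* Put $N=W\wedge E$.

*Step 1: $r(\alpha_{B,N})$ is an equivalence for every rigid $B$.* This holds for constant $B$. It holds for locally zero $B$, because the source vanishes by Lemma 1(b) and the target by Lemma 2. Both sides are exact in $B$, so it holds for rigid $B$.

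*Step 2: $r(\alpha_{\mathbb P^1,N})$ is injective on homotopy groups.* Choose $n\ge1$ such that the integer $d=\operatorname{Re}_K(nh)$ kills $N$. For $K=\mathbb C$ this is the torsion hypothesis. For $K=\mathbb R$ any $n$ will do, since $d=0$. Then $d$ also kills $r\omega N$.

Let $q\colon T\to T/nh$ be the quotient map. The presheaf $B=\omega(T/nh)$ is rigid by (R). Let $j\colon\mathbb P^1\to B$ be adjoint to $q$, so that $\operatorname{Re}_K(q)=\varepsilon_{T/nh}\circ r(j)$.

The map $\operatorname{Re}_K(q)\wedge r\omega N$ is the map to the cofiber of multiplication by $d$, which is null. So it is injective on homotopy groups, and therefore so is $r(j)\wedge r\omega N$. Now consider the naturality square for $j$:
$$\begin{array}{ccc}
r\mathbb P^1\wedge r\omega N&\longrightarrow& r\omega(T\wedge N)\\
\downarrow&&\downarrow\\
rB\wedge r\omega N&\longrightarrow& r\omega(\sigma B\wedge N).
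\end{array}$$
The left map is injective on homotopy groups, and the bottom map is an equivalence by Step 1. Hence the top map is injective on homotopy groups.

*Step 3: $\varepsilon_N$ is injective on homotopy groups.* Apply $\operatorname{Re}_K$ to (1). This writes $\operatorname{Re}_KN$ as a sequential colimit with initial term $r\omega N$. The transition maps are shifts of the maps in Step 2 for the effective spectra $T^m\wedge E$, so they are injective on homotopy groups.

*Step 4: conclusion.* For any presheaf $A$, the unit $A\to\omega\sigma A$ gives a section of $\varepsilon_{\sigma A}$. Together with Step 3, this proves the proposition for $E=\sigma(X_+)$ when $K=\mathbb R$, and for $E=\sigma(X_+/n)$ when $K=\mathbb C$.

The source and target of $\varepsilon$ preserve colimits. This finishes the real case. In the complex case it shows that $\varepsilon_{E/n}$ is an equivalence for all effective $E$ and all $n\geq 1$. If $n$ kills $E$, then $E$ is a retract of $E/n$, so we are done. ∎

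**Proof of Theorem B.** The map in question is
$$\theta_E\colon c_*E\simeq\operatorname{Re}(c\,c_*E)\longrightarrow\operatorname{Re}E.$$
For a $C_2$-spectrum $Y$, applying $\operatorname{map}(Y,-)$ to $\theta_E$ gives the map $\operatorname{map}(cY,E)\to\operatorname{map}(Y,\operatorname{Re}E)$ induced by $\operatorname{Re}$.

Taking $Y=C_{2+}$, we see that on underlying spectra $\theta_E$ is the realization map $\Gamma(E_{\mathbb C})\to\operatorname{Re}_{\mathbb C}(E_{\mathbb C})$. For effective torsion $E$, this is an equivalence by (2) and Proposition 3 over $\mathbb C$.

Call $E$ *good* if $\theta_E$ is an equivalence on fixed points. Good objects form a localizing subcategory, since $\mathbf 1$ and $\mathbb S$ are compact. Let $E$ be effective and torsion. We use the isotropy separation sequence
$$c(EC_{2+})\wedge E\longrightarrow E\longrightarrow W\wedge E.$$

The object $C_{2+}$ is self-dual, and $c$ and $\operatorname{Re}$ preserve duals. So the statement on underlying spectra says that $c(C_{2+})\wedge E'$ is good for every effective torsion $E'$. The left term is a geometric realization of such objects, and hence is good.

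The fixed points of $\operatorname{Re}(W\wedge E)=\widetilde EC_2\wedge\operatorname{Re}E$ agree with its geometric fixed points. So on fixed points, $\theta_{W\wedge E}$ is the realization map $\Gamma(W\wedge E)\to\operatorname{Re}_{\mathbb R}(W\wedge E)$. This is an equivalence by (2) and Proposition 3 over $\mathbb R$.

Thus $E$ is good, and $\theta_E$ is an equivalence. ∎

## 4. Changing the real closed field

Let $k_0$ be the field of real algebraic numbers. It embeds uniquely in every real closed field. We use three standard consequences of Tarski's theorem on real closed fields (see [BCR]):

- If $k\subset k'$ are real closed, a finite type $k$-scheme with a $k'$-point has a $k$-point.
- For $X$ of finite type over $k_0$, the set $X(k_0)$ is dense in $X(\mathbb R)$.
- Every real closed field embeds in one that contains $\mathbb R$. (This also uses the compactness theorem.)

**Lemma 4.** *If $E\in\mathrm{SH}(k_0)$ is torsion and $k$ is real closed, then $E(k_0)\to E(k)$ is an equivalence.*

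*Proof.* Let $k\subset k'$ be real closed. Then $k'$ is a filtered union of smooth $k$-algebras, each of which has a $k$-point. So $\pi_*E(k)\to\pi_*E(k')$ is injective. Choosing $k'$ to contain both $k$ and $\mathbb R$, we see that it suffices to prove surjectivity for $k_0\subset\mathbb R$ and for $\mathbb R\subset k'$.

In each case, a class over the larger field has the form $\xi^*a$. Here $X$ is smooth and affine over the smaller field, $a\in\pi_*E(X)$, and $\xi$ is a point of $X$ with values in the larger field.

*The case $k_0\subset\mathbb R$.* By (R), the class $a_{\mathbb R}$ is constant on an étale neighborhood of each real point. So $\xi\mapsto\xi^*a$ is locally constant on $X(\mathbb R)$, and we may move $\xi$ into the dense subset $X(k_0)$.

*The case $\mathbb R\subset k'$.* We first extend (R) to complements of coordinate hyperplanes. For $0\le s\le d$, let $U_{d,s}=\{t_1\cdots t_s\ne0\}\subset\mathbb A^d_{\mathbb R}$, and let $S_{d,s}$ be its preimage in $(\mathbb A^d_{\mathbb R})^h_0$. We claim that
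$$E'(U_{d,s})\xrightarrow{\ \simeq\ }E'(S_{d,s})\quad\text{for all torsion }E'\in\mathrm{SH}(\mathbb R).\tag{3}$$
For $s=0$ this is (R) and homotopy invariance. Homotopy purity [MV] for the divisor $t_s=0$ gives a fiber sequence
$$(T^{-1}\wedge E')(U_{d-1,s-1})\to E'(U_{d,s-1})\to E'(U_{d,s}).$$
Purity is compatible with étale pullback, so this maps to the same sequence with $S$ in place of $U$. Induction on $s$ proves (3).

By Hironaka's theorem, choose a smooth projective $\overline X\supset X$ whose boundary is a strict normal crossings divisor. Let $V\subset k'$ be the ring of elements bounded in absolute value by a real number. It is a henselian valuation ring with residue field $\mathbb R$ [EP, §4.3]. By properness, $\xi$ extends to $\operatorname{Spec}V\to\overline X$. This extension factors through $\overline X{}^h_y$ for some $y\in\overline X(\mathbb R)$.

Choose local coordinates $t_1,\dots,t_d$ at $y$ in which the boundary is $t_1\cdots t_s=0$. They identify $\overline X{}^h_y$ with $(\mathbb A^d)^h_0$, and $\xi$ factors through $S_{d,s}\to X$. After changing signs we may assume that $v_j=t_j(\xi)>0$ for $j\le s$. By (3) and homotopy invariance,
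$$\xi^*a=(v_1,\dots,v_s)^*b\quad\text{for some }b\in\pi_*E(U_{s,s}).$$

Suppose $nh$ kills $E$, and write $v_j=u_j^{2n}$ in $k'$. Under the splitting $\Sigma^\infty(\mathbb A^1\smallsetminus0)_+\simeq\mathbf 1\oplus\mathbb G_m$, the point $v_j$ is the map $(\mathrm{id},[v_j])=(\mathrm{id},nh[u_j])$. So the points $(v_1,\dots,v_s)$ and $(1,\dots,1)$ differ in $\mathrm{SH}(k')$ by a multiple of $nh$. Hence $\xi^*a=(1,\dots,1)^*b$, which comes from $\mathbb R$. ∎

## 5. Proof of Theorem A

The functor $c$ sends the compact dualizable generators $\mathbb S$ and $C_{2+}$ to compact objects. So its right adjoint $c_*$ preserves colimits. The projection map
$$Y\wedge c_*E\longrightarrow c_*(cY\wedge E)\tag{4}$$
is an equivalence, by duality for the generators and by colimits for all $Y$.

For effective $E\in\mathrm{SH}(k_0)$, put $G_k(E)=c_*(E_k)\in\mathrm{Sp}^{C_2}$. Base change and $\theta$ give natural maps
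$$G_k(E)\longleftarrow G_{k_0}(E)\longrightarrow\operatorname{Re}(E_{\mathbb R}),\tag{5}$$
where the right map passes through $G_{\mathbb R}(E)$. For $E=\mathbf 1$ they respect the unit maps from $\mathbb S$.

Both maps are equivalences when $E$ is torsion. For base change, apply Lemma 4 to $E$ for the fixed points, and to $c(C_{2+})\wedge E$ for the underlying spectra. For $\theta$, apply Theorem B.

Let $D(E)$ be the cofiber of either map in (5). The functor $D$ preserves colimits and kills each $E/nh$. Therefore
$$D(nh\cdot\mathrm{id}_E)\text{ is invertible for all effective }E\text{ and all }n\ge1.\tag{6}$$

**The integral statement.** By (6), $D(\mathbf 1)\simeq D(\mathbf 1^+_{\mathbb Q})$. Take $E=\mathbf 1^+_{\mathbb Q}$ in (5). We claim that for each of the three terms, both the fixed points and the underlying spectrum have homotopy $\mathbb Q$ in degree $0$, spanned by the unit.

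For $G_k$ and $G_{k_0}$ this is (Q), applied over $k$, $k[i]$, $k_0$ and $k_0[i]$. The underlying spectrum of $\operatorname{Re}(\mathbf 1^+_{\mathbb Q})$ is the rational sphere $H\mathbb Q$, with trivial action. Its geometric fixed points vanish because $\operatorname{Re}_{\mathbb R}(h)=0$. So its fixed points are the homotopy orbits, which are again $H\mathbb Q$. The unit is nonzero there because its restriction is nonzero. This proves the claim.

Hence $D(\mathbf 1)=0$. Since $\operatorname{Re}\mathbf 1=\mathbb S$, it follows from (5) that the unit $\mathbb S\to c_*\mathbf 1$ is an equivalence over $k$. By (4), the unit $Y\to c_*cY$ is an equivalence for all $Y$. So $c$ is fully faithful.

**The completed statements.** Let $M_m\in\mathrm{SH}(k_0)$ be one of the towers
$$\mathbf 1/p^m\wedge\mathbf 1/\eta^m,\qquad\mathbf 1/p^m,\qquad\mathbf 1/\eta^m.$$
All terms are effective. The corresponding completion is $E^\wedge=\lim_mE\wedge M_m$ in $\mathrm{SH}(k)$. It is $Y^\wedge=\lim_mY\wedge\operatorname{Re}M_m$ in $\mathrm{Sp}^{C_2}$, because the motivic Hopf map realizes to the equivariant one.

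We claim that $\lim_mY\wedge D(M_m)=0$ for every $Y$. In the first two towers $M_m$ is torsion, so $D(M_m)=0$. In the third, $D(\mathbf 1)=0$ gives $D(M_m)\simeq\Sigma D(\mathbb G_m^{\wedge m})$, with transition maps $\Sigma D(\eta\wedge\mathrm{id})$. These maps are null by (6) and the relation $h\eta=0$. The claim follows.

Since $c_*$ preserves limits, (4) and (5) now give equivalences under $Y$:
$$c_*\big((cY)^\wedge\big)\simeq\lim_mY\wedge G_k(M_m)\simeq\lim_mY\wedge\operatorname{Re}M_m=Y^\wedge.$$
So for complete $C_2$-spectra $X$ and $Y$, the map
$$\operatorname{map}(X,Y)\longrightarrow\operatorname{map}\big((cX)^\wedge,(cY)^\wedge\big)\simeq\operatorname{map}\big(X,c_*((cY)^\wedge)\big)$$
is an equivalence. ∎

**Corollary (Levine).** *If $L$ is algebraically closed of characteristic zero, the constant functor $\mathrm{Sp}\to\mathrm{SH}(L)$ is fully faithful.*

*Proof.* Write $L=k[i]$ with $k$ real closed. Theorem A gives
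$$\mathbb S\simeq\operatorname{map}_{\mathrm{Sp}^{C_2}}(C_{2+},\mathbb S)\simeq\operatorname{map}_{\mathrm{SH}(k)}(\Sigma^\infty\operatorname{Spec}L_+,\mathbf 1)\simeq\Gamma(\mathbf 1_L).$$
The right adjoint $\Gamma$ of the constant functor preserves colimits, so the unit of the adjunction is an equivalence on all spectra. ∎
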